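# A short proof that the Galvin property can hold at $\kappa^{++}$ and fail at $\kappa^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik and Herpe constructed, from optimal hypotheses, a $\kappa$-complete ultrafilter on $\kappa$ that has the Galvin property at $\kappa^{++}$ but not at $\kappa^+$. We give a short proof of their theorem. We show that such an ultrafilter exists in every model in which $\kappa$ is measurable after adding at least $\kappa^+$ Cohen subsets of $\kappa$. It is obtained by averaging normal measures.

## 1. Introduction

Let $W$ be a filter on $\kappa$ and let $\mu>\kappa$ be a cardinal. The *Galvin property* $\mathrm{Gal}(\kappa,W,\mu)$ says that for every sequence $\langle B_\xi:\xi<\mu\rangle$ of members of $W$ there is $I\in[\mu]^\kappa$ with $\bigcap_{\xi\in I}B_\xi\in W$.

Galvin proved that if $2^{<\kappa}=\kappa$, then every normal filter on $\kappa$ has this property at $\kappa^+$ (see [1]). Benhamou, Garti and Shelah [3] showed, from a supercompact cardinal, that it can fail for a $\kappa$-complete ultrafilter. Benhamou and Gitik [4] reduced the hypothesis to a measurable cardinal. Answering a question of Benhamou and Goldberg [5], Gitik and Herpe proved the following.

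**Theorem 1** (Gitik–Herpe [8]). *Assume GCH, and let $j:V\to M$ be elementary with critical point $\kappa$, ${}^\kappa M\subseteq M$ and $(\kappa^{++})^M=\kappa^{++}$. Then in some cofinality preserving forcing extension, $2^\kappa=\kappa^{++}$ and there is a $\kappa$-complete ultrafilter $W$ on $\kappa$ such that $\mathrm{Gal}(\kappa,W,\kappa^+)$ fails and $\mathrm{Gal}(\kappa,W,\kappa^{++})$ holds.*

Their proof modifies Woodin's construction of a measurable cardinal violating GCH. It iterates an extender twice and performs surgery on the generics over both ultrapowers. Its main part verifies $\mathrm{Gal}(\kappa,W,\kappa^{++})$ by a $\Delta$-system argument and a piece-by-piece analysis of forcing conditions in the second ultrapower. They also outline a variant of this verification, for the same construction, using filters in an intermediate model. We know of no other proof.

### What is new

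Our main contribution is the following general theorem and its elementary proof.

**Theorem 2.** *Let $N$ be a model of ZFC in which $\kappa$ is regular, and let $N[g]$ be obtained by adding $\lambda\ge\kappa^+$ Cohen subsets of $\kappa$. If $\kappa$ is measurable in $N[g]$, then in $N[g]$ there is a $\kappa$-complete ultrafilter $W$ on $\kappa$, extending the club filter, such that $\mathrm{Gal}(\kappa,W,\kappa^+)$ fails and $\mathrm{Gal}(\kappa,W,\kappa^{++})$ holds.*

Nothing is assumed about the value of $2^\kappa$ or about why $\kappa$ is measurable. The proof, in Section 2, uses one ultrapower by an arbitrary normal measure. It needs no extenders, iterated ultrapowers, surgery lemmas or $\Delta$-systems.

Theorem 1 follows by applying Theorem 2 to the standard model for the failure of GCH at a measurable cardinal. Write $\mathrm{Add}(\kappa,X)$ for the poset of partial functions from $X$ to $2$ of size less than $\kappa$. We identify a generic filter with its union, a function $X\to2$.

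**Fact 3** (Woodin, see [7]; in this form Ben Shalom [6]). *Assume the hypotheses of Theorem 1. Let $\mathbb P$ be the Easton support iteration of $\mathrm{Add}(\nu,\nu^{++})$ over the inaccessibles $\nu<\kappa$, and let $G*g$ be generic for $\mathbb P*\mathrm{Add}(\kappa,\kappa^{++})$. Then $V[G][g]$ has the same cofinalities as $V$, and in it $2^\kappa=\kappa^{++}$ and $\kappa$ is measurable.*

*Proof of Theorem 1.* By Fact 3, Theorem 2 applies with $N=V[G]$ and $\lambda=\kappa^{++}$. ∎

Fact 3 does not involve the Galvin property. To make the paper self-contained, Section 3 gives a short proof of it, which also avoids surgery.

Several ideas in Section 2 have precedents. Obtaining many normal measures by varying the generic on the target side goes back to Kunen and Paris [9]. Using the Cohen sets as the counterexample at $\kappa^+$, by changing values of their images, is due to Benhamou and Gitik [4]. Step 4 runs Galvin's argument on two sequences at once, in the spirit of the proof that limits of normal measures have the Galvin property (see [2]).

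## 2. Proof of Theorem 2

We work in $N[g]$ and regard $g:\lambda\times\kappa\to2$ as generic for $\mathrm{Add}(\kappa,\lambda\times\kappa)$. Since $\kappa$ is inaccessible in $N$, this forcing is $\kappa^+$-c.c. and adds no sequences of ordinals of length less than $\kappa$. Fix a normal measure $U$ on $\kappa$.

Throughout this section, $x$ ranges over $[\kappa^+]^{<\kappa}$, and $\delta,\eta$ range over the ordinals in $[\kappa,\kappa^+)$.

### Step 1. A family of normal measures

**Lemma 4.** *There are normal measures $U_x$ on $\kappa$, for $x\in[\kappa^+]^{<\kappa}$, and sets $A_\alpha\subseteq\kappa$, for $\alpha<\kappa^+$, such that:*

*(a) $A_\alpha\in U_x$ if and only if $\alpha\in x$.*

*(b) For every $B\subseteq\kappa$ there is $\delta$ such that*
$$B\in U_x\iff B\in U_{x\cap\delta}\qquad\text{for all }x.\tag{1}$$

*Proof.* Let $j:N[g]\to N'[g']$ be the ultrapower by $U$, where $N'$ is the image of $N$ and $g'=j(g)$. Every $x$ belongs to $N$, and $j(x)=j[x]$. Let $g_x$ be obtained from $g'$ by flipping the bits in $j(x)\times\{\kappa\}$. This flip is an automorphism of the forcing and lies in $N'$, so $g_x$ is generic over $N'$.

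If $p\subseteq g$ is a condition, then $j(p)\subseteq g'$. Since $|p|<\kappa$, the domain of $j(p)$ is contained in $j(\lambda)\times\kappa$, where no bit was flipped. Hence $j(p)\subseteq g_x$. By Silver's lifting criterion, $j\restriction N$ extends to an elementary embedding
$$j_x:N[g]\to N'[g_x],\qquad j_x(\tau^g)=j(\tau)^{g_x}.$$
Let $U_x=\{B\subseteq\kappa:\kappa\in j_x(B)\}$. These are normal measures, defined in $N[g]$ uniformly in $x$.

(a) Let $\varepsilon_\alpha=g'(j(\alpha),\kappa)$ and $A_\alpha=\{\nu<\kappa:g(\alpha,\nu)\ne\varepsilon_\alpha\}$. Then
$$A_\alpha\in U_x\iff g_x(j(\alpha),\kappa)\neq\varepsilon_\alpha\iff\alpha\in x.$$

(b) By the $\kappa^+$-c.c., $B=\tau^g$ for an $\mathrm{Add}(\kappa,a\times\kappa)$-name $\tau$, where $a\in N$ is a subset of $\lambda$ of size at most $\kappa$. Choose $\delta$ with $a\cap\kappa^+\subseteq\delta$. Then $g_x$ and $g_{x\cap\delta}$ agree on $j(a)\times j(\kappa)$, so they interpret $j(\tau)$ in the same way. That is, $j_x(B)=j_{x\cap\delta}(B)$. ∎

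No forcing is used in the rest of this section. Say that $\delta$ *supports* $B$ if (1) holds. In that case every $\eta\geq\delta$ also supports $B$. Hence any collection of at most $\kappa$ sets has a common support.

### Step 2. The ultrafilter

For each $\delta$ fix a bijection $e_\delta:\kappa\to\delta$. For $B\subseteq\kappa$ put
$$Y_\delta(B)=\{\nu<\kappa: B\in U_{e_\delta[\nu]}\},$$
where $e_\delta[\nu]=\{e_\delta(i):i<\nu\}$. Define
$$B\in W\iff Y_\delta(B)\in U,\quad\text{where $\delta$ is any support of $B$.}$$

The choice of support does not matter. Indeed, if $\delta\le\eta$, then $e_\eta[\nu]\cap\delta=e_\delta[\nu]$ for club many $\nu$. So if $\delta$ supports $B$, then $Y_\eta(B)$ and $Y_\delta(B)$ agree on a club, and $U$ contains every club.

Each map $Y_\delta$ preserves complements and intersections of fewer than $\kappa$ sets, because each $U_x$ is a $\kappa$-complete ultrafilter. Taking common supports, we see that $W$ is a $\kappa$-complete ultrafilter. If $C$ is a club, then $Y_\delta(C)=\kappa$. So $W$ extends the club filter, and in particular it is nonprincipal.

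### Step 3. The Galvin property fails at $\kappa^+$

By (a), the sets $A_\alpha$ are pairwise distinct, and for every $\delta>\alpha$ the set
$$Y_\delta(A_\alpha)=\{\nu<\kappa:\alpha\in e_\delta[\nu]\}$$
is a nonempty final segment of $\kappa$. Hence $A_\alpha\in W$ for all $\alpha<\kappa^+$.

Let $I\in[\kappa^+]^\kappa$ and $A=\bigcap_{\alpha\in I}A_\alpha$. If $A\in U_x$, then $I\subseteq x$ by (a), which is impossible because $|x|<\kappa$. Thus $Y_\delta(A)=\emptyset$ for every $\delta$, and $A\notin W$.

### Step 4. The Galvin property holds at $\kappa^{++}$

Let a $\kappa^{++}$-sequence of members of $W$ be given. There are only $\kappa^+$ possible supports, so it has a subsequence $\langle B_\xi:\xi<\kappa^+\rangle$ with a common support $\delta$. Put $Z_\xi=Y_\delta(B_\xi)\in U$.

For $i<\kappa$ and $\xi<\kappa^+$ let
$$t_i(\xi)=\big(B_\xi\cap(i+1),\ Z_\xi\cap(i+1)\big).$$
Each function $t_i$ takes fewer than $\kappa$ values. So the union, over all $i$, of those fibres of $t_i$ that have size at most $\kappa$ has size at most $\kappa$. Pick $\zeta<\kappa^+$ outside this union. We can then recursively choose distinct $\xi_i$, for $i<\kappa$, with $t_i(\xi_i)=t_i(\zeta)$.

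Let $I=\{\zeta\}\cup\{\xi_i:i<\kappa\}$, and put $B=\bigcap_{\xi\in I}B_\xi$ and $Z=\bigcap_{\xi\in I}Z_\xi$. Then, with $\triangle$ denoting diagonal intersection,
$$B=B_\zeta\cap\mathop{\triangle}_{i<\kappa}B_{\xi_i}\qquad\text{and}\qquad Z=Z_\zeta\cap\mathop{\triangle}_{i<\kappa}Z_{\xi_i}.\tag{2}$$
For the nontrivial inclusion, let $\nu\in B_\zeta\cap\mathop{\triangle}_{i<\kappa}B_{\xi_i}$. If $i<\nu$, then $\nu\in B_{\xi_i}$ by the definition of $\triangle$. If $i\ge\nu$, then $\nu\in B_\zeta\cap(i+1)\subseteq B_{\xi_i}$. The same argument applies to $Z$.

Since $U$ and all the $U_x$ are normal, (2) gives $Z\in U$ and, for every $x$,
$$B\in U_x\iff B_\xi\in U_x\text{ for all }\xi\in I.$$
This equivalence shows both that $\delta$ supports $B$ and that $Y_\delta(B)=Z$. Hence $B\in W$. This proves Theorem 2. ∎

## 3. A short proof of Fact 3

Following Ben Shalom [6], we pull back a generic for a smaller Cohen forcing along an injection whose small pieces lie in $M$. In [6] the injection is built by a recursion on elementary submodels, and Woodin's surgery is applied afterwards. Here the injection is given by a formula, and a single master condition replaces the surgery.

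Put $\lambda=\kappa^{++}$. Replacing $j$ by the ultrapower by its derived $(\kappa,\lambda)$-extender, we may assume that
$$M=\{j(f)(\xi): f\in V,\ \operatorname{dom}f=\kappa,\ \xi<\lambda\}.\tag{3}$$
This standard reduction keeps the hypotheses. Indeed, the right side of (3) is an elementary submodel of the original $M$ that includes $\lambda+1$. It includes ${}^\kappa\lambda$, because ${}^\kappa\lambda\subseteq M$ and $M\models\lambda^\kappa=\lambda$. It also contains every sequence $\langle j(f_i):i<\kappa\rangle=j(\langle f_i:i<\kappa\rangle)\restriction\kappa$. So it is closed under $\kappa$-sequences.

Write $\kappa'=j(\kappa)$ and $\theta=j(\kappa^+)$. Since $\kappa'$ is inaccessible in $M$, we have $\lambda<\kappa'$. We use the following routine facts about Easton iterations under GCH (see [7]).

- $|\mathbb P|=\kappa$, and $\kappa$ is inaccessible in $V[G]$. The forcing $\mathbb P*\mathrm{Add}(\kappa,\lambda)$ is $\kappa^+$-c.c., preserves cofinalities and forces $2^\kappa=\lambda$.
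- $M_1=M[G][g]$ is closed under $\kappa$-sequences in $V[G][g]$.
- $j(\mathbb P)$ factors as $\mathbb P*\mathrm{Add}(\kappa,\lambda)*\mathbb R$, where in $M_1$ the tail $\mathbb R$ has size $\kappa'$ and is closed under descending sequences of length at most $\lambda$.

It remains to lift $j$ inside $V[G][g]$.

### The injection

In $V$, fix injections $s_\alpha:\alpha\to\kappa^+$ for $\alpha<\lambda$, chosen so that $s_{\alpha+1}(\alpha)=0$. By (3), $j[\lambda]$ is cofinal in $j(\lambda)$. Define $\pi:j(\lambda)\to\lambda\times\theta$ by
$$\pi(\beta)=\big(\alpha,\ j(s_\alpha)(\beta)\big),\quad\text{where $\alpha$ is least with }\beta<j(\alpha).$$
Then $\pi$ is injective, and $\pi(j(\alpha))=(\alpha+1,0)$ for all $\alpha<\lambda$.

**Claim.** *If $a\in V$ is a subset of $\lambda$ of size at most $\kappa$, then $\pi\restriction j(a)\in M$.*

*Proof.* For $\alpha<\lambda$ let $\bar\alpha=\sup\{\xi+1:\xi\in a\cap\alpha\}\le\alpha$. The set $c=\{\bar\alpha:\alpha<\lambda\}$ has size at most $\kappa$. Suppose $\beta\in j(a)$ and $\alpha$ is least with $\beta<j(\alpha)$. Then $\beta\in j(a\cap\alpha)\subseteq j(\bar\alpha)$, so $\alpha=\bar\alpha\in c$. Thus $\alpha$ is the least member of $c$ with $\beta\in\operatorname{dom}j(s_\alpha)$. It follows that $\pi\restriction j(a)$ is definable from $j(a)$ and $\langle j(s_\alpha):\alpha\in c\rangle$. The latter lies in $M$ because ${}^\kappa M\subseteq M$. ∎

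### A generic for the smaller forcing

In $M_1$ let $\mathbb T=\mathbb R*\mathrm{Add}(\kappa',\lambda\times\theta)$. There $\mathbb T$ is closed under descending sequences of length at most $\lambda$, is $\theta$-c.c., and has a dense subset of size $\theta$. Since $\theta^{\kappa'}=\theta$ in $M_1$, this dense subset has at most $\theta$ maximal antichains. So there is a list $\langle D_\beta:\beta<\theta\rangle\in M_1$ of dense open sets such that any filter meeting all of them is generic over $M_1$.

For each $f:\kappa\to\kappa^+$ in $V$, the set
$$E_f=\bigcap_{\xi<\lambda}D_{j(f)(\xi)}$$
is dense, by the closure of $\mathbb T$ in $M_1$. There are only $\kappa^+$ such functions $f$, and by (3) every $D_\beta$ includes some $E_f$.

Let $q$ be the function with $q(\alpha+1,0)=g(\alpha)$ for $\alpha<\lambda$. It lies in $M_1$ and has size $\lambda<\kappa'$ there, so $(1,\check q)$ is a condition in $\mathbb T$. In $V[G][g]$, the poset $\mathbb T$ is closed under descending sequences of length at most $\kappa$. So in $V[G][g]$ we can build a descending $\kappa^+$-sequence below $(1,\check q)$ that meets every $E_f$. It generates an $M_1$-generic $H*h$, where $h:\lambda\times\theta\to2$ extends $q$.

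### The lift

Let $M_2=M_1[H]$. Conditions in $\mathbb P$ have bounded support, so $j[G]\subseteq G*g*H$ and $j$ lifts to $j:V[G]\to M_2$. We check that
$$g'=h\circ\pi:j(\lambda)\to2$$
is generic over $M_2$ for $\mathrm{Add}(\kappa',j(\lambda))$.

Let $\mathcal A\in M_2$ be a maximal antichain. By the chain condition, the set of coordinates used in $\mathcal A$ has size at most $\kappa'$ in $M_2$. Since $j(\mathbb P)$ has size $\kappa'$ in $M$, this set is covered by some $b\subseteq j(\lambda)$ that lies in $M$ and has size at most $\kappa'$ there. By (3), $b=j(f)(\xi)$ for some $f:\kappa\to[\lambda]^{\le\kappa}$ in $V$ and some $\xi<\lambda$. Hence $b\subseteq j(a)$, where $a=\bigcup\operatorname{ran}f$ has size at most $\kappa$.

By the Claim, $\pi\restriction j(a)$ is an injection lying in $M$. Therefore $g'\restriction j(a)=h\circ(\pi\restriction j(a))$ is generic over $M_2$ for $\mathrm{Add}(\kappa',j(a))$, and so it extends a member of $\mathcal A$. This proves that $g'$ is generic.

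Finally, for all $\alpha<\lambda$,
$$g'(j(\alpha))=h(\alpha+1,0)=g(\alpha).$$
So $j(p)=j[p]\subseteq g'$ for every condition $p\subseteq g$. Thus $j$ lifts to $j:V[G][g]\to M_2[g']$. This lift is defined in $V[G][g]$, so $\kappa$ is measurable there. ∎
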